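# Sharp decay conditions for warped filter bank frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holighaus, Wiesmeyr and Průša showed that a warped filter bank with a sufficiently decaying prototype becomes a frame under dense sampling. We determine, for every warping function, exactly which decay conditions have this consequence. An envelope for the prototype works if and only if it is square summable and defines a bounded convolution operator on a weighted sequence space attached to the frequency scale. The criterion is evaluated for the standard scales, where it typically halves the required decay exponent, and it yields a frame characterization for bell-shaped prototypes. We also obtain explicit frame bounds that are independent of the warping function and converge at the optimal rate. A counterexample shows that decay cannot be replaced by the Bessel property.

## 1. Introduction

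This paper determines how fast the prototype of a warped filter bank has to decay for dense sampling to produce a frame. Warped filter banks were introduced by Holighaus, Wiesmeyr and Průša [10]. The system $\mathcal G(\Phi,\theta,\mathbf a)$ has frequency responses $\sqrt{a_m}\,\theta(\Phi(\cdot)-m)$ and decimation factors $a_m$, $m\in\mathbb Z$. The warping function $\Phi$ fixes the frequency scale, and the local bandwidth $w=(\Phi^{-1})'$ is moderate with respect to a submultiplicative weight $v$.

To state the main result of [10], put $V(\tau)=\int_0^\tau v$ and
$$\Theta_{p,q}(\tau)=\min\{(1+|\tau|)^{-p},\,(1+|V(\tau)|)^{-q}\},\qquad p,q>0. \tag{1}$$
Suppose that $\theta\in L^2_{\sqrt v}$ and $|\theta|\le C\,\Theta_{p,q}$ with $p=q>1$. By [10, Theorem 4.11], $\mathcal G(\Phi,\theta,\mathbf a)$ is a Bessel sequence whenever $\sup_m a_mw(m)<\infty$. If in addition
$$\sum_{m\in\mathbb Z}|\theta(\tau-m)|^2\ge A>0\quad\text{for almost every }\tau, \tag{2}$$
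then it is a frame whenever this supremum is small enough.

**Contribution.** We replace the sufficient decay condition by a necessary and sufficient one. Specifically, we show the following.

1. For every $\Phi$, the two conclusions above hold for all prototypes below a given envelope if and only if that envelope is *admissible* in the sense of Definition 3.1 (Theorem 4.1). For bell-shaped $\theta$, this characterizes the individual prototypes that generate frames with natural decimation factors (Corollary 4.3).
2. In (1), it suffices that $1/p+1/q<2$, or that $p>1/2$ and $q>1$. The critical arc $1/p+1/q=2$, $q<1$, is also allowed if $v$ is monotone on each half-line. Every other pair fails for some $\Phi$ (Theorem 4.5).
3. Under the hypothesis of [10] with $p=q=1+\epsilon$ and $a_mw(m)\le\tilde a$, the aliasing error is $O(\tilde a^{1/2+\epsilon})$. The constant is explicit and independent of $\Phi$, and the exponent is optimal (Theorem 4.6). The estimate in [10] depends on $v$ and is of order $(\log(1/\tilde a))^{-\epsilon}$ on the logarithmic scale.
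4. On the linear scale, every non-integrable monotone envelope dominates a prototype that satisfies (2) and is uniformly Bessel, yet gives no frame for any rational decimation factor (Theorem 4.7).

**Frame conditions for non-uniform filter banks.** The painless case is treated in [4, 1]. Beyond it, the standard method is the absolute estimate of alias terms due to Daubechies [3] and Walnut [17]. It was extended to general filter banks in [5, 12, 13] and is the method of [10]. For nonnegative frequency responses $h_m$, it requires the convergence of $\sum_k h_m(\xi)h_m(\xi+k/a_m)$. Gressman's later criterion [7] requires $h_m(\xi)=O(1/|\xi|)$. Both therefore exclude responses that decay like $|\xi|^{-\beta}$ with $1/2<\beta<1$, which are admissible on the logarithmic and ERB scales.

The results of [9, 8, 15] reach Banach spaces of functions, at the price of smoothness and stronger decay. Two special cases of our sufficient condition are classical: Walnut's amalgam condition for lattice Gabor systems [17], and the Bessel property of regularly sampled wavelets with decay $|\xi|^{-1/2-\epsilon}$, see [11, 2]. We are not aware of an earlier necessary and sufficient decay condition for general frequency scales.

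**Origin of the methods.** Splitting a filter into a painless part and a tail is the "almost painless" construction of Dörfler and Matusiak [5]. Our main additional observation is that the boundedness of one matrix, which is plainly necessary, already forces the tail to be small. The lemma behind this is an elementary version, for nonnegative kernels, of the principle that multipliers of weighted sequence spaces have bounded symbols on the spectrum of the shift [16, 14]. Our counterexample is in the spirit of Feichtinger and Janssen [6], who found windows that fail to give Gabor frames on arbitrarily dense lattices.

## 2. Preliminaries

Let $D\subseteq\mathbb R$ be an open interval. Functions on $D$ are extended by zero, and $\hat f(\xi)=\int f(t)e^{-2\pi it\xi}\,dt$. We write $|E|$ for Lebesgue measure, and $\lesssim$, $\asymp$ for estimates up to constants.

As in [10], a *warping function* is a $C^1$-diffeomorphism $\Phi:D\to\mathbb R$ with $\Phi'>0$ such that $w=(\Phi^{-1})'$ satisfies $w(\tau+\tau')\le v(\tau)w(\tau')$ for some continuous, positive, submultiplicative $v$. The space $L^2_{\sqrt v}$ consists of all $\theta$ with $\int|\theta|^2v<\infty$. We set
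$$w_m=w(m),\qquad I_l=\Phi^{-1}([l,l+1)),\qquad \lambda=\max_{[-1,1]}v\ge1 .$$
Then $w_{l+1}/w_l$ and $|I_l|/w_l$ lie in $[1/\lambda,\lambda]$.

For a measurable prototype $\theta$, let $h_m=\theta(\Phi(\cdot)-m)$. The system $\mathcal G(\Phi,\theta,\mathbf a)$ consists of the functions $g_{m,n}$ with
$$\hat g_{m,n}(\xi)=\sqrt{a_m}\,h_m(\xi)\,e^{-2\pi ina_m\xi},\qquad m,n\in\mathbb Z .$$
Bessel and frame properties refer to the space $\mathcal F^{-1}L^2(D)$ and include the requirement $h_m\in L^2(D)$. We do not assume $\theta\in L^2_{\sqrt v}$ unless stated. We write $\mathbf a\preceq\tilde a$ if $a_m\le\tilde a/w_m$ for all $m$. If equality holds for all $m$, the decimation factors are called *natural*. The frame operator is $\mathbf S$, and $\mathbf S_0$ is the Fourier multiplier with symbol $G=\sum_m|h_m|^2$.

Let $P_au=\sum_ku(\cdot+k/a)$, with norm taken in $L^2(0,1/a)$. For $F=\hat f$, Parseval's identity gives
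$$\sum_{m,n}|\langle f,g_{m,n}\rangle|^2=\sum_m\|P_{a_m}(F\overline{h_m})\|^2. \tag{3}$$
Almost every coset of $a^{-1}\mathbb Z$ meets an interval $I$ in at most $\lceil a|I|\rceil$ points. Hence, if $u$ vanishes outside $I$,
$$\|P_au\|^2\le\lceil a|I|\rceil\,\|u\|_2^2,\qquad\text{and}\qquad \|P_au\|=\|u\|_2\ \text{ if } a|I|\le1. \tag{4}$$
For $u\ge0$, unfolding the integral and Cauchy–Schwarz give
$$\|P_au\|^2=\sum_k\int u(\xi)\,u(\xi+k/a)\,d\xi\ \ge\ \max\{\|u\|_2^2,\ a\|u\|_1^2\}. \tag{5}$$

For any family $\mathbf h=(h_m)$ of measurable functions on $D$, define
$$\|\mathbf h\|_{\mathbf a}=\sup_{\|F\|_2=1}\Big(\sum_m\big\|P_{a_m}|Fh_m|\big\|^2\Big)^{1/2}\in[0,\infty].$$
This quantity is monotone in $|h_m|$ and satisfies Minkowski's inequality. For $h_m\in L^2(D)$, its square is a Bessel bound by (3), and it is the optimal one if all $h_m\ge0$. If each $h_m$ vanishes outside an interval $K_m$, then (4) yields
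$$\|\mathbf h\|_{\mathbf a}^2\le\sup_m\lceil a_m|K_m|\rceil\cdot\Big\|\sum_m|h_m|^2\Big\|_\infty . \tag{6}$$

**Lemma 2.1.** *Let $h_m\in L^2(D)$ and $G\le B$. Let $K_m$ be intervals with $a_m|K_m|\le1$ and $\|(h_m1_{D\setminus K_m})_m\|_{\mathbf a}\le\eta$. Then*
$$\|\mathbf S-\mathbf S_0\|\le2\sqrt B\,\eta+\eta^2 .$$

*Proof.* Let $\|F\|_2=1$. Split the vector $(P_{a_m}(F\overline{h_m}))_m$ as $X+Y$, according to $K_m$ and its complement. By (4),
$$\int G|F|^2=\|X\|^2+\rho,\qquad \rho=\sum_m\|Fh_m1_{D\setminus K_m}\|_2^2 .$$
In particular $\|X\|^2\le B$. Both $\|Y\|^2$ and, by (5), $\rho$ lie in $[0,\eta^2]$. Thus $\|X+Y\|^2$ differs from $\int G|F|^2$ by at most $2\sqrt B\eta+\eta^2$. The claim follows from (3), since both operators are self-adjoint. ∎

## 3. Admissible envelopes

An *envelope* is a sequence $c=(c_j)_{j\in\mathbb Z}$ of nonnegative numbers. We identify it with the step function $\theta_c=\sum_jc_j1_{[j,j+1)}$. Bounds of the form $|\theta|\le\theta_c$ cover all weighted $L^\infty$ conditions with moderate weights, as well as all Wiener amalgam conditions with local component $L^\infty$.

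**Definition 3.1.** An envelope $c$ is *admissible* for $\Phi$ if $c\in\ell^2(\mathbb Z)$ and the matrix
$$M_c=\Big(c_{l-m}\sqrt{w_l/w_m}\Big)_{m,l\in\mathbb Z}$$
is bounded on $\ell^2(\mathbb Z)$.

Finitely supported envelopes are admissible. Admissibility is preserved by sums, by shifts and by passing to smaller envelopes.

**Example 3.2.** The table treats the five frequency scales of [10, Section 3], with the weights $v$ chosen there. Its last column follows from Proposition 3.3.

| $\Phi(\xi)$ | Envelope $c_j$ | Condition in [10] | Exact condition |
|---|---|---|---|
| $\log\xi$ | $e^{-\beta j}$ for $j\ge0$, $\ \lvert j\rvert^{-r}$ for $j<0$ | $\beta,r>1$ | $\beta,r>\frac12$ |
| $\operatorname{sgn}(\xi)\log(1+\lvert\xi\rvert)$ | $e^{-\beta\lvert j\rvert}$ | $\beta>1$ | $\beta>\frac12$ |
| $\operatorname{sgn}(\xi)((1+\lvert\xi\rvert)^{1-\alpha}-1)$ | $(1+\lvert j\rvert)^{-r}$ | $r>\frac1{1-\alpha}$ | $r>\max\{1,\frac1{2(1-\alpha)}\}$ |
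| $\tan\xi$ | $(1+\lvert j\rvert)^{-r}$ | $r>3$ | $r>\frac32$ |
| $\xi^\gamma-\xi^{-\gamma}$ | $(1+\lvert j\rvert)^{-r}$ | $r>2+\frac2\gamma$ | $r\ge1+\frac1\gamma$ |

Here $0\le\alpha<1$ and $0<\gamma\le1$. In the last three rows, the exponents $(s_+,s_-)$ of Proposition 3.3(iii) are $(\frac\alpha{1-\alpha},\frac\alpha{1-\alpha})$, $(-2,-2)$ and $(\frac1\gamma-1,-\frac1\gamma-1)$.

**Proposition 3.3.**

*(i) If $c\in\ell^2$ and $\sum_jc_j\sqrt{v(j)}<\infty$, then $c$ is admissible. The converse holds if $w=v$ is one of $1$, $e^\tau$ and $e^{|\tau|}$.*

*(ii) If $w(\tau)\asymp(1+|\tau|)^s$ with $|s|>1$, then $c$ is admissible if and only if $\sum_jc_j^2(1+|j|)^{|s|}<\infty$.*

*(iii) If $w(\tau)\asymp(1+|\tau|)^{s_\pm}$ for $\pm\tau\ge0$, then $c_j=(1+|j|)^{-r}$ is admissible if and only if*
$$r>\max\Big\{1,\frac{1+|s_+|}2,\frac{1+|s_-|}2\Big\}\quad\text{and}\quad r\ge1+\frac{|s_+-s_-|}2 .$$

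*Proof.* Testing on indicator vectors gives the following fact, which we use repeatedly.

(T) If a nonnegative Toeplitz matrix $(\gamma_{l-m})$ has uniformly bounded sections on arbitrarily long intervals, then $\gamma\in\ell^1$.

Ad (i): The $j$-th diagonal of $M_c$ has norm at most $c_j\sqrt{v(j)}$. For the converse, apply (T) on $l,m\ge0$ and on $l,m\le0$.

Ad (ii): By transposition and reflection we may assume $s>1$. The row $m=0$ gives necessity. Conversely, the condition implies $c\in\ell^1$, and
$$\sqrt{w_l/w_m}\lesssim1+(1+|l-m|)^{s/2}(1+|m|)^{-s/2}.$$
So $M_c$ is dominated by a bounded convolution plus a Hilbert–Schmidt matrix.

Ad (iii): Partition each of $\{l\ge0\}$ and $\{l<0\}$ into consecutive blocks of sizes $2^i$, $i\ge0$, starting at the origin. Let $l$ lie in block $i$ on side $\sigma$, and $m$ in block $k$ on side $\sigma'$. If $\sigma=\sigma'$ and $|i-k|\le1$, the entry is comparable to $c_{l-m}$. By (T), this part is bounded exactly when $r>1$.

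All other entries are comparable to $2^{is_\sigma/2-ks_{\sigma'}/2-r\max(i,k)}$. That part is bounded exactly when the matrices
$$\big(2^{xi+yk-r\max(i,k)}\big)_{i,k\ge0},\qquad x=\tfrac{1+s_\sigma}2,\quad y=\tfrac{1-s_{\sigma'}}2,$$
are bounded, with the entries $|i-k|\le1$ omitted if $\sigma=\sigma'$. The first row and column force $r>x$ and $r>y$, and the entries with $i=k+2$ force $r\ge x+y$. Under these conditions the entries are at most $2^{-\min(r-x,\,r-y)|i-k|}$, which gives boundedness. ∎

## 4. Frames from admissible envelopes

Our main result says that admissibility is the exact decay condition.

**Theorem 4.1.** *Let $\Phi$ be a warping function and $c$ an envelope.*

*(i) Suppose that $c$ is admissible. If $|\theta|\le\theta_c$ and $\mathbf a\preceq\tilde a$ for some $\tilde a>0$, then $\mathcal G(\Phi,\theta,\mathbf a)$ is a Bessel sequence. Moreover,*
$$\lim_{\tilde a\to0}\ \sup\big\{\|\mathbf S-\mathbf S_0\|:\ |\theta|\le\theta_c,\ \mathbf a\preceq\tilde a\big\}=0 .$$
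*In particular, if $\theta$ also satisfies (2), there is $\tilde a_0=\tilde a_0(\Phi,c,A)>0$ such that $\mathcal G(\Phi,\theta,\mathbf a)$ is a frame for all $\mathbf a\preceq\tilde a_0$.*

*(ii) Suppose that $c$ is not admissible. Then $\mathcal G(\Phi,\theta_c,\mathbf a)$ is not a Bessel sequence for any natural $\mathbf a$. Furthermore, there is a prototype $\theta\in L^2_{\sqrt v}$ with $0\le\theta\le\theta_c$ that satisfies (2) and for which the Bessel property fails with $a_m=1/(rw_m)$, for every $r\in\mathbb N$.*

The last assertion shows that the standing assumption $\theta\in L^2_{\sqrt v}$ of [10] does not enlarge the class of usable envelopes. The proof of (i) needs one auxiliary result.

**Lemma 4.2.** *Let $M_c$ be bounded and $\epsilon>0$. There are an interval $Z\subset\mathbb Z$, possibly unbounded, and $L<\infty$ such that*
$$\sum_{j\notin Z}c_j\le\epsilon\qquad\text{and}\qquad\sum_{j\in Z}w_{m+j}\le Lw_m\quad\text{for all }m\in\mathbb Z .$$

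*Proof.* For $n\in\mathbb N$, let $\Delta_n(m)=\log(w_{m+n}/w_m)$. Then $|\Delta_n(m+1)-\Delta_n(m)|\le2\log\lambda$. We distinguish two cases.

*Case 1: for every $n$ there is $m_n$ with $|\Delta_n(m_n)|\le1+\log\lambda$.* Fix $J\in\mathbb N$ and let $Q=\{m_n,\dots,m_n+n-1\}$. Test $M_c$ on the indicators of $Q$ and of $Q+\{-J,\dots,J\}$. The inequality of arithmetic and geometric means gives
$$\|M_c\|\sqrt{\frac{n+2J}n}\ \ge\ \sum_{|j|\le J}\frac{c_j}n\sum_{m\in Q}\sqrt{\frac{w_{m+j}}{w_m}}\ \ge\ \sum_{|j|\le J}c_j\exp\Big(\frac1{2n}\sum_{m\in Q}\log\frac{w_{m+j}}{w_m}\Big).$$
The last inner sum telescopes to $\sum_{i=0}^{j-1}\Delta_n(m_n+i)$ for $j\ge0$, and to $-\sum_{i=j}^{-1}\Delta_n(m_n+i)$ for $j<0$. It is therefore bounded independently of $n$. Letting $n\to\infty$ and then $J\to\infty$, we obtain $\|c\|_1\le\|M_c\|$. A sufficiently long finite interval $Z$ has the required properties.

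*Case 2: for some $n$ we have $|\Delta_n(m)|>1+\log\lambda$ for all $m$.* Then $\Delta_n$ has a constant sign $\sigma\in\{\pm1\}$, and $w_{m+\sigma n}\ge e\,w_m$ for all $m$. Summing a geometric series, we find $C$ with
$$\sum_{j\ge0}w_{m-\sigma j}\le Cw_m\quad\text{for all }m .$$
In particular $w_{m+\sigma j}\ge w_m/C$ for $j\ge0$. By (T), $\sum_{j\ge0}c_{\sigma j}<\infty$. Take $Z=\{j:\sigma j\le J\}$ with $J$ large, and $L=C\lambda^J$. ∎

*Proof of Theorem 4.1.* Put $H_m=\theta_c(\Phi(\cdot)-m)=\sum_lc_{l-m}1_{I_l}$.

Ad (i): We have $|h_m|\le H_m$ and $G\le\|c\|_2^2$. The $m$-th row of $M_c$ gives $\|H_m\|_2^2\le\lambda w_m\|M_c\|^2$, so $h_m\in L^2(D)$.

Given $\epsilon>0$, take $Z$ and $L$ from Lemma 4.2. The set $K_m=\bigcup_{j\in Z}I_{m+j}$ is an interval with $a_m|K_m|\le\lambda L\tilde a$. Let $\|F\|_2=1$ and $x_l=\|F1_{I_l}\|_2$, so that $\|x\|_2=1$. By (4),
$$\big\|P_{a_m}(|F|H_m1_{D\setminus K_m})\big\|\le\sum_{j\notin Z}c_j\Big(1+\sqrt{a_m|I_{m+j}|}\Big)x_{m+j}\le\sum_{j\notin Z}c_jx_{m+j}+\sqrt{\lambda\tilde a}\,(M_cx)_m .$$
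Young's inequality now yields
$$\|(h_m1_{D\setminus K_m})_m\|_{\mathbf a}\le\eta:=\epsilon+\sqrt{\lambda\tilde a}\,\|M_c\| .$$
Together with (6), this gives $\|\mathbf h\|_{\mathbf a}\le\sqrt{1+\lambda L\tilde a}\,\|c\|_2+\eta$, which is the Bessel property.

If $\tilde a\le1/(\lambda L)$, Lemma 2.1 gives $\|\mathbf S-\mathbf S_0\|\le2\|c\|_2\eta+\eta^2$. Since $\epsilon$ was arbitrary, the limit follows. Under (2) we have $\mathbf S_0\ge A$, and hence $\mathbf S\ge A/2$ for small $\tilde a$.

Ad (ii): Let $a_m=\tilde a/w_m$. For a finitely supported $x\ge0$, set $F=\sum_lx_l|I_l|^{-1/2}1_{I_l}$, so that $\|F\|_2=\|x\|_2$. By (5),
$$\|P_{a_m}(FH_m)\|^2\ge\max\Big\{\|FH_m\|_2^2,\ \frac{\tilde a}\lambda(M_cx)_m^2\Big\}.$$
Summing over $m$, we obtain $\|\mathbf H\|_{\mathbf a}\ge\max\{\|c\|_2,\sqrt{\tilde a/\lambda}\,\|M_c\|\}=\infty$. This proves the first assertion.

For the second, we restrict $\theta_c$ to a thin set. Fix $r,R\in\mathbb N$ and let $\tilde a=1/r$. By monotone convergence there are a bounded $F\ge0$, vanishing outside a compact interval $Q\subset D$, and a finite set $\mathcal M\subset\mathbb Z$ such that
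$$\Sigma(F):=\sum_{m\in\mathcal M}\sum_k\int(FH_m)(\xi)\,(FH_m)(\xi+k/a_m)\,d\xi>R\|F\|_2^2 .$$
Only finitely many shifts $y=k/a_m$ contribute. Given $n$, Dirichlet's approximation theorem provides $T\in\mathbb N$ such that each $Ty$ lies within $n^{-2}$ of an integer. Partition $Q$ into the sets
$$E_i=\{\xi\in Q:\ T\xi\bmod1\in[i/n,(i+1)/n)\},\qquad0\le i<n .$$
Each has measure $O(1/n)$, uniformly in $T$. If $\xi$ and $\xi+y$ lie in different sets, then $T\xi$ is within $n^{-2}$ of $n^{-1}\mathbb Z$. This also happens only on a set of measure $O(1/n)$. Hence $\sum_i\Sigma(F1_{E_i})=\Sigma(F)-O(1/n)$, and for large $n$ some $i$ satisfies
$$\Sigma(F1_{E_i})>R\,\|F1_{E_i}\|_2^2 .$$

Let $Y_{r,R}=\bigcup_{m\in\mathcal M}(\Phi(E_i)-m)$. This set has measure $O(1/n)$ and lies in a compact set independent of $n$. We may therefore assume $\int_{Y_{r,R}}\theta_c^2\,v\le2^{-r-R}$.

Choose $j_0$ with $c_{j_0}>0$, and let $\theta$ be the restriction of $\theta_c$ to $[j_0,j_0+1)\cup\bigcup_{r,R}Y_{r,R}$. Then $\theta\in L^2_{\sqrt v}$ and (2) holds. For each pair $(r,R)$ we have $h_m=H_m$ on $E_i$ for $m\in\mathcal M$. Thus $R$ is not a Bessel bound for $\tilde a=1/r$. ∎

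Call $\theta$ *bell-shaped* if it is bounded, nonnegative, nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. For such prototypes, the theorem becomes a characterization of the frame property itself.

**Corollary 4.3.** *For a bell-shaped $\theta\in L^2_{\sqrt v}$, the following are equivalent.*

*(i) $\mathcal G(\Phi,\theta,\mathbf a)$ is a frame for some natural $\mathbf a$.*

*(ii) There is $\tilde a_0>0$ such that $\mathcal G(\Phi,\theta,\mathbf a)$ is a frame for all $\mathbf a\preceq\tilde a_0$.*

*(iii) The envelope $(\theta(j))_j$ is admissible and (2) holds.*

*Proof.* On $[j,j+1)$ we have
$$c_j:=\min\{\theta(j),\theta(j+1)\}\le\theta\le\theta(j)+\theta(j+1).$$
So (iii) implies (ii) by Theorem 4.1(i), and (ii) clearly implies (i).

Assume (i). By monotonicity of $\|\cdot\|_{\mathbf a}$ and Theorem 4.1(ii), $c$ is admissible. So is $(\theta(j))_j$, because $\theta(j)\le c_j+c_{j-1}$ for $j\ne0$. Finally, [10, Theorem 4.4(ii)] states that (2) holds for every warped filter bank frame with $\theta\in L^2_{\sqrt v}$ and $\sup_ma_mw_m<\infty$. ∎

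For the tangent scale, and for the $\alpha$-scales with $\alpha>1/2$, we have $v\asymp(1+|\cdot|)^{|s|}$ with $s$ as in Proposition 3.3(ii). On these scales, bell-shaped prototypes therefore need no decay beyond $\theta\in L^2_{\sqrt v}$.

**Remark 4.4.** If the decimation factors may be arbitrarily much smaller than natural ones, the exact condition becomes $\sum_jc_j^2(1+w_j)<\infty$. It is necessary for $\theta_c$ to generate any Bessel sequence, by (5) and $H_0\in L^2(D)$. Conversely, assume it holds, and let $|\theta|\le\theta_c$ and $\eta>0$. Choose $J_m$ with
$$\sum_{|j|>J_m}c_j^2(1+|I_{m+j}|)\le4^{-|m|-1}\eta^2,$$
and put $K_m=\bigcup_{|j|\le J_m}I_{m+j}$. By (4) and Cauchy–Schwarz, Lemma 2.1 applies whenever $a_m\le\min\{1,1/|K_m|\}$. Under (2), this gives frames for small $\eta$.

### 4.1. The range of decay exponents

We return to the functions (1). For $\tau\ge0$ we have $V(\tau+1)\le V(1)+v(1)V(\tau)$, and an analogous bound holds for $\tau\le0$. Hence $\Theta_{p,q}\asymp\theta_c$ with $c_j=\Theta_{p,q}(j)$. By Theorem 4.1, the result of [10] extends to the pair $(p,q)$ exactly when this envelope is admissible.

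**Theorem 4.5.** *Let $p,q>0$ and $c_j=\Theta_{p,q}(j)$.*

*(i) If $1/p+1/q<2$, or if $p>1/2$ and $q>1$, then $c$ is admissible for all $\Phi$ and $v$.*

*(ii) If $1/p+1/q=2$ and $q<1$, then $c$ is admissible whenever $v$ is monotone on each of $(-\infty,0]$ and $[0,\infty)$.*

*(iii) For every other pair $(p,q)$, there is a warping function, with $v$ monotone on both half-lines, for which $c$ is not admissible.*

The monotonicity assumption in (ii) holds for all the examples of [10].

*Proof.* Ad (i): In both cases $p>1/2$, so $c\in\ell^2$. We verify the condition of Proposition 3.3(i), using that $\int v\,(1+|V|)^{-r}<\infty$ for $r>1$.

In the first case let $r=2/(1/p+1/q)>1$. A minimum is at most any weighted geometric mean, so
$$\Theta_{p,q}\le(1+|\cdot|)^{-r/2}(1+|V|)^{-r/2}.$$
Cauchy–Schwarz gives $\sum_jc_j\sqrt{v(j)}\asymp\int\Theta_{p,q}\sqrt v<\infty$.

In the second case, consider each half-line separately. If $v\ge1$ at all its nonzero integers, then $\sqrt{v(j)}\le v(j)$ there, and the sum converges because $q>1$. Otherwise $v(j)$ decays exponentially on that half-line, by submultiplicativity.

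Ad (ii): Here $p>1>q>1/2$. Put $s=2p-2>0$, so that $(1+s)q=p$. Clearly $c\in\ell^1$. By reflection it suffices to bound the part of $M_c$ with $j=l-m\ge1$. If $v$ is nonincreasing on $[0,\infty)$, Proposition 3.3(i) applies to this part. So let $v$ be nondecreasing there.

*Step 1: decomposition.* The nonempty sets
$$J=\{j\in\mathbb N:\ 2^n\le j<2^{n+1},\ 2^d\le v(j)<2^{d+1}\},\qquad n\ge0,\ d\in\mathbb Z,$$
are intervals that partition $\mathbb N$. Assign to $J$ the integers $t\ge0$ and $u$ determined by
$$2^{n-t-1}<\#J\le2^{n-t},\qquad u=\lfloor d-ns-t\rfloor .$$
Let $\nu_J$ be the probability vector on $J$ whose $k$-th entry is proportional to $k^{-q}$. This entry is comparable to $k^{-q}(\#J)^{q-1}$. At the $k$-th point of $J$ we have $V\gtrsim k2^d$. Since $2^d\#J\asymp2^{n(1+s)+u}$, it follows that
$$c\,1_J\lesssim\#J\,\min\{2^{-np},(2^d\#J)^{-q}\}\,\nu_J\lesssim2^{-t/2-(q-1/2)|u|}\,2^{-d/2}\,\nu_J. \tag{7}$$

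Fix $t$ and $u$. Then $n$ determines $d$. Take finitely many of the corresponding intervals, with parameters $n_1<\dots<n_R$ and $d_1\le\dots\le d_R$ and vectors $\nu_1,\dots,\nu_R$. We claim that
$$\|M_\gamma\|\lesssim1+t\qquad\text{for }\gamma=\sum_{r=1}^R2^{-d_r/2}\nu_r. \tag{8}$$
All entries are nonnegative, so (8) passes to the infinite sum. Summing (7) over $t$ and $u$ then proves (ii).

*Step 2: summation by parts.* With $\nu_0=0$, write
$$\gamma=\sum_r\mu_r\psi_r,\qquad\psi_r=\nu_r-\nu_{r-1},\qquad\mu_r=\sum_{r'\ge r}2^{-d_{r'}/2}.$$
Since $d_r=n_rs+t+u+O(1)$, we have $\mu_r\lesssim2^{-d_r/2}$. Moreover, $v<2^{d_r+1}$ on the support of $\psi_r$. For $0<|\omega|\le1/2$, the Fourier series of $\nu_r$ satisfies
$$|\hat\nu_r(\omega)-1|\lesssim2^{n_r}|\omega|,\qquad|\hat\nu_r(\omega)|\lesssim\min\{1,(2^{n_r-t}|\omega|)^{q-1}\}.$$
The second bound comes from $|\sum_{k\le K}k^{-q}e^{2\pi ik\omega}|\lesssim|\omega|^{q-1}$, which follows by splitting at $k=1/|\omega|$ and applying Abel summation.

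Let $\chi_r=1$ if $2^{n_r}|\omega|\le1$, and $\chi_r=0$ otherwise. The two bounds give $\sum_r|\hat\nu_r(\omega)-\chi_r|\lesssim1+t$. As $\chi_r$ is monotone in $r$,
$$\sum_r|\hat\psi_r(\omega)|\lesssim1+t. \tag{9}$$

*Step 3: level sets of $w$.* Let $L_i=\{l:2^i\le w_l<2^{i+1}\}$. For finitely supported unit vectors $x,y$, put
$$x^{(i)}=2^{-i/2}w^{1/2}x\,1_{L_i},\qquad y^{(k)}=2^{k/2}w^{-1/2}y\,1_{L_k}.$$
Then $\sum_i\|x^{(i)}\|_2^2\le2$ and $\sum_k\|y^{(k)}\|_2^2\le1$, and
$$\langle M_\gamma x,y\rangle=\sum_r\mu_r\sum_{i,k}2^{(i-k)/2}\sum_{l,m}\psi_r(l-m)\,x^{(i)}_l\,\overline{y^{(k)}_m}.$$
A nonzero term has $2^{i-k-1}<w_l/w_m\le v(l-m)<2^{d_r+1}$. Hence $z=d_r+1-(i-k)$ is nonnegative. By Parseval's identity,
$$|\langle M_\gamma x,y\rangle|\lesssim\sum_{z\ge0}2^{-z/2}\int_{-1/2}^{1/2}\sum_r|\hat\psi_r|\sum_i\big|\hat x^{(i)}\big|\,\big|\hat y^{(i+z-d_r-1)}\big|\,d\omega .$$
The sum over $i$ is at most $(\sum_i|\hat x^{(i)}|^2)^{1/2}(\sum_k|\hat y^{(k)}|^2)^{1/2}$, whose integral is at most $\sqrt2$. Together with (9), this proves (8).

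Ad (iii): Three cases remain.

- If $q>1$, then $p\le1/2$. For $w=v=e^\tau$, the function $V$ is bounded on $(-\infty,0]$, so $c\notin\ell^2$.
- If $p,q\le1$, take $w=v=1$. Then $c\notin\ell^1$, and Proposition 3.3(i) applies.
- Otherwise $q\le1<p$ and $1/p+1/q>2$. Take
$$w(\tau)=v(\tau)=(1+\max\{\tau,0\})^s,\qquad s=p/q-1,\qquad\Phi^{-1}=V. \tag{10}$$
Then $c_j\asymp j^{-p}$ for $j\ge1$. The block $N\le l<2N$, $-N\le m<0$ of $M_c$ has norm comparable to $N^{1+s/2-p}$. This is unbounded, because $(2+s)/p=1/p+1/q>2$. ∎

### 4.2. Frame bounds that do not depend on the warping function

The experiments in [10] showed little influence of $\Phi$ on the sampling density needed for a frame, although the estimate proved there depends strongly on $v$. The next result removes this dependence.

**Theorem 4.6.** *Let $1/p+1/q<2$, and put*
$$\delta=1-\frac1{2p}-\frac1{2q},\qquad\kappa=q\Big(1-\frac1{2p}\Big).$$
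*Let $\Phi$ be any warping function, $|\theta|\le\Theta_{p,q}$ and $\mathbf a\preceq\tilde a<1/2$. With $B=\|G\|_\infty\le2\sum_{n\ge1}n^{-2p}$, we have*
$$\|\mathbf S-\mathbf S_0\|\le\Delta:=2\sqrt B\,\eta+\eta^2,\qquad\eta=\frac2\delta\,(2\tilde a)^\kappa .$$
*If (2) holds and $\Delta<A$, then $A-\Delta$ and $B+\Delta$ are frame bounds. For $p\ge q$, the exponent $\kappa$ in the norm estimate cannot be increased.*

For $p=q=1+\epsilon$, we obtain $\kappa=1/2+\epsilon$ and $\delta=\epsilon/(1+\epsilon)$.

*Proof.* For $0<t<1$, the set $U_t=\{\Theta_{p,q}>t\}$ is an interval with $|U_t|\le2t^{-1/p}-2$ and $\int_{U_t}v\le2t^{-1/q}$. The intervals $E_{m,t}=\Phi^{-1}(m+U_t)$ therefore satisfy $a_m|E_{m,t}|\le2\tilde at^{-1/q}$. Each point lies in at most $2t^{-1/p}$ of them.

Let $t_0=(2\tilde a)^q$ and $K_m=E_{m,t_0}$, so that $a_m|K_m|\le1$. For $t\le t_0$ we have $\lceil2\tilde at^{-1/q}\rceil\le4\tilde at^{-1/q}$. Thus (6) gives
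$$\|(1_{E_{m,t}})_m\|_{\mathbf a}\le\sqrt{8\tilde a}\;t^{\delta-1}.$$
Since $|h_m|1_{D\setminus K_m}\le\int_0^{t_0}1_{E_{m,t}}\,dt$, Minkowski's inequality yields
$$\|(h_m1_{D\setminus K_m})_m\|_{\mathbf a}\le\sqrt{8\tilde a}\;t_0^\delta/\delta=\eta .$$
Lemma 2.1 gives the estimate, and with it the frame bounds.

For optimality, let $p\ge q$, take the warping function (10), and let $\theta=\Theta_{p,q}$. Then $\Phi(\xi)=\xi$ for $\xi\le0$, $\Phi'\le1$, and $\theta(\tau)\asymp(1+\tau)^{-p}$ for $\tau\ge0$. Put $X=1/\tilde a$ and $N=\lceil\Phi(X)\rceil\asymp\tilde a^{-q/p}$. Choose $a_m=1/(X-m)$ for $-N\le m<0$, and $a_m=\tilde a/w_m$ otherwise. Then $\mathbf a\preceq\tilde a$. Let
$$\hat f=N^{-1/2}1_{[-N,0)}+1_{[X,X+1)},\qquad\|f\|_2^2=2 .$$
By (3) and (5),
$$\langle(\mathbf S-\mathbf S_0)f,f\rangle=\sum_m\sum_{k\ne0}\int(\hat fh_m)(\xi)\,(\hat fh_m)(\xi+k/a_m)\,d\xi .$$
All terms are nonnegative. Keep those with $-N\le m<0$, $k=1$ and $\xi\in[m,m+1)$. For these, $\xi+1/a_m\in[X,X+1)$ and $0\le\Phi(\xi+1/a_m)-m\le2N+1$. Their total is at least a constant times $N\cdot N^{-1/2}N^{-p}\asymp\tilde a^\kappa$. ∎

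### 4.3. The Bessel property does not replace decay

In Theorem 4.1(ii), it is the upper frame bound that fails. One might therefore hope for a statement with no decay hypothesis: if (2) holds and all sufficiently dense systems are Bessel sequences, then all sufficiently dense systems are frames. This is false already on the linear scale, where the counterexample can be placed below any non-integrable monotone envelope.

**Theorem 4.7.** *Let $\Phi(\xi)=\xi$. Let $\Theta:[0,\infty)\to(0,1]$ be nonincreasing, with $\Theta(1)=1$ and $\int\Theta=\infty$. There is $\theta\in L^2(\mathbb R)$, vanishing on $(-\infty,0)$ and satisfying (2) and $0\le\theta\le\Theta$, such that:*

*(i) $\mathcal G(\Phi,\theta,\mathbf a)$ has Bessel bound $36$ whenever $a_m\le1$ for all $m$;*

*(ii) $\mathcal G(\Phi,\theta,\mathbf a)$ is not a frame if all $a_m$ equal the same rational number.*

*Proof.* For each $i\in\mathbb N$, the series $\sum_k\min\{2^{-i},\Theta(2ki)\}$ diverges. We can thus choose $\gamma_{i,1}\ge\dots\ge\gamma_{i,N_i}>0$ with
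$$\sum_k\gamma_{i,k}=1,\qquad\gamma_{i,k}\le\min\{2^{-i},\Theta(2ki)\}.$$
Let $\delta_i=2^{-i}/(16N_i)$ and $W_i=[2^{-i},2^{-i}+\delta_i)$. These are disjoint subintervals of $[0,1)$. Define
$$\theta=1_{[0,1)}+\sum_{i\ge1}\sum_{k=1}^{N_i}\gamma_{i,k}\,1_{W_i+(2k-1)i}.$$
Then $0\le\theta\le\Theta$ and $\sum_m\theta(\cdot-m)\le2$. In particular $\theta\in L^2$, and (2) holds with $A=1$.

Ad (i): We claim that
$$\sum_n\theta(\tau+nb)\le18\qquad\text{for all }\tau\in\mathbb R,\ b\ge1. \tag{11}$$
Cauchy–Schwarz then gives $\|P_{a_m}(Fh_m)\|^2\le18\int|F|^2h_m$, and summation over $m$ proves (i).

Fix $\tau$ and $b$. Let $\mathcal K_i$ be the set of those $k$ for which $\tau+b\mathbb Z$ meets $W_i+(2k-1)i$. The sum in (11) is at most $1+\sum_i\rho_i$, where $\rho_i=\sum_{k\in\mathcal K_i}\gamma_{i,k}$.

If $\#\mathcal K_i\le1$, then $\rho_i\le2^{-i}$. Otherwise call $i$ *active*, and let $g_i$ be the smallest gap in $\mathcal K_i$. For each $k\in\mathcal K_i$ except the first, $\gamma_{i,k}$ is at most the average of the $g_i$ weights ending at position $k$. These groups of weights are disjoint, so $\rho_i\le2^{-i}+1/g_i$.

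Let $d(\cdot)$ denote the distance to $b\mathbb Z$. For active $i$ and $k\in\mathcal K_i$,
$$d(2g_ii)\le\delta_i\qquad\text{and}\qquad d\big(2^{-i}+(2k-1)i-\tau\big)\le\delta_i .$$
Consequently $d(2g_i(2^{-i}-\tau))\le4N_i\delta_i=2^{-i-2}$. If $i<i'$ are both active, the number $y=2g_ig_{i'}(2^{-i}-2^{-i'})$ therefore satisfies
$$d(y)\le g_ig_{i'}2^{-i-1}<y<g_ig_{i'}2^{1-i}.$$
The inequality $d(y)<y$ forces $y>b/2\ge1/2$, so $g_ig_{i'}>2^{i-2}$. It follows that, for each $n\ge0$, at most $2n+2$ active indices have $g_i\le2^n$. Hence
$$\sum_{i\text{ active}}\frac1{g_i}\le\sum_{n\ge0}(2n+2)\,2^{1-n}=16,$$
which proves (11).

Ad (ii): First let $a_m=1/i$ for all $m$. Put $x_n=(-1)^n$ for $0\le n<R$ and $x_n=0$ otherwise, and let $F=\sum_nx_n1_{W_i+ni}$. Then $Fh_m=0$ unless $m=ni$ for some $n$. In that case $P_{1/i}(Fh_m)$ vanishes outside $W_i+i\mathbb Z$, where it equals
$$x_n+\sum_k\gamma_{i,k}\,x_{n+2k-1}.$$
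This expression is bounded by $2$ in absolute value and vanishes for all but at most $4N_i$ values of $n$. So the sum (3) is at most $16N_i\delta_i$, while $\|F\|_2^2=R\delta_i$. Letting $R\to\infty$ excludes a lower frame bound.

The system with $a_m=r/i$, $r\in\mathbb N$, is a constant multiple of a subsystem of the one just considered. It has no lower frame bound either. ∎

## 5. Conclusion and Outlook

For every warping function, admissibility is the exact decay condition under which dense natural sampling yields Bessel sequences and frames. It reduces to explicit thresholds on the standard frequency scales, and together with (2) it characterizes the bell-shaped prototypes that generate frames with natural decimation factors. For the envelopes (1) with $1/p+1/q<2$, a sufficient value of $\tilde a$ can be chosen without reference to the frequency scale.

Two questions remain open. On the critical arc of Theorem 4.5, we do not know whether the monotonicity of $v$ can be dropped, although Theorem 4.1 reduces this to the boundedness of $M_c$. We have also not characterized individual prototypes that oscillate or have sparse support. Theorem 4.7 shows that such a characterization must involve more than (2) and the Bessel property.

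## References

1. P. Balazs, M. Dörfler, F. Jaillet, N. Holighaus, G. Velasco. Theory, implementation and applications of nonstationary Gabor frames. *J. Comput. Appl. Math.* 236 (2011).
2. M. Bownik. Connectivity and density in the set of framelets. *Math. Res. Lett.* 14 (2007).
3. I. Daubechies. The wavelet transform, time-frequency localization and signal analysis. *IEEE Trans. Inform. Theory* 36 (1990).
4. I. Daubechies, A. Grossmann, Y. Meyer. Painless nonorthogonal expansions. *J. Math. Phys.* 27 (1986).
5. M. Dörfler, E. Matusiak. Nonstationary Gabor frames – existence and construction. arXiv:1112.5262.
6. H. G. Feichtinger, A. J. E. M. Janssen. Validity of WH-frame bound conditions depends on lattice parameters. *Appl. Comput. Harmon. Anal.* 8 (2000).
7. P. T. Gressman. On frames of smooth, compactly-supported wave packets adapted to tilings of frequency space. arXiv:2208.02937.
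8. N. Holighaus, F. Voigtlaender. Coorbit theory of warped time-frequency systems in $\mathbb R^d$. arXiv:2208.01342.
9. N. Holighaus, C. Wiesmeyr, P. Balazs. Continuous warped time-frequency representations – coorbit spaces and discretization. arXiv:1503.05439.
10. N. Holighaus, C. Wiesmeyr, Z. Průša. A class of warped filter bank frames tailored to non-linear frequency scales. arXiv:1409.7203.
11. M. Holschneider. *Wavelets: An Analysis Tool*. Oxford University Press, 1995.
12. M. S. Jakobsen, J. Lemvig. Reproducing formulas for generalized translation invariant systems on locally compact abelian groups. *Trans. Amer. Math. Soc.* 368 (2016).
13. J. Lemvig, J. T. van Velthoven. Criteria for generalized translation-invariant frames. *Studia Math.* 251 (2020).
14. V. Petkova. Multipliers and Toeplitz operators on Banach spaces of sequences. arXiv:math/0612606.
15. J. L. Romero, J. T. van Velthoven, F. Voigtlaender. Invertibility of frame operators on Besov-type decomposition spaces. arXiv:1905.04934.
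16. A. L. Shields. Weighted shift operators and analytic function theory. In *Topics in Operator Theory*, Amer. Math. Soc., 1974.
17. D. F. Walnut. Continuity properties of the Gabor frame operator. *J. Math. Anal. Appl.* 165 (1992).
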